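\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note*}{Note}

\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\agreeing}{\mathcal{A}}

\title{A Short Proof of List Agreement Expansion\\ from Coboundary Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list agreement testing every $k$-dimensional face of a simplicial complex holds a list of $l$ local functions, written in an arbitrary order.
A tester has to decide whether these lists come from $l$ global functions.
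Gotlib and Kaufman proved that $3l$ queries suffice when the complex is a $1$-up agreement expander, its links are coboundary expanders over $S_l$, and any two functions in a list differ on at least two vertices.

We give a short, self-contained proof of their theorem.
We sort each list by its restriction to a subface, correct the sorting permutation by one factor from each of $k$ nested links, and evaluate the resulting product along a random order of the vertices.
The proof uses no auxiliary complex and no covering spaces.
It applies to the original test and to a simpler one, it needs expansion in fewer links, and it lowers the base of the exponential in the soundness bound from $6/\gamma$ to $3/\gamma$, where $\gamma$ is the coboundary expansion.
\end{abstract}

\section{Introduction}

\paragraph{Agreement testing} asks whether functions defined on small overlapping sets are, for the most part, restrictions of one global function.
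In the \emph{$1$-up} test the sets are the $k$-faces of a simplicial complex, and the tester compares two $k$-faces of a random $(k+1)$-face on their intersection.
Complexes on which such tests are sound are called agreement expanders~\cite{DK17}.

\paragraph{List agreement testing} was introduced by Gotlib and Kaufman~\cite{GK23}.
Each $k$-face now holds a list of $l$ functions, and the question is whether every list is, up to its order, the restriction of one list of $l$ global functions.
Comparing pairs of lists is no longer enough.
The matchings between neighbouring lists may all exist and still compose to a non-trivial permutation around a cycle.
Gotlib and Kaufman showed that coboundary expansion controls this obstruction.

\begin{theorem}[Main Theorem of~\cite{GK23}, informal. For formal see Theorem~\ref{thm:main}]
Let $X$ be a $1$-up agreement expander whose links, including $X$ itself, are coboundary expanders over $S_l$.
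If any two functions in the same list differ on at least two vertices, then list agreement on $X$ can be tested by reading three lists.
\end{theorem}

\paragraph{A shorter proof} of this theorem is the subject of this paper.
The original argument builds a \emph{representation complex} on the $k$-faces, studies its weights, expansion and covers, and proves that its coboundaries are testable although its cohomology does not vanish~\cite[Sections~3--6 and Appendix~A]{GK23}.
Our argument stays inside $X$ and rests on two short lemmas, Lemma~\ref{lem:squares} and Lemma~\ref{lem:order}.
It uses no result of~\cite{GK23} or of any other paper.

\subsection{Proof Strategy}
It suffices to reorder the lists so that most neighbouring lists agree entry by entry, since agreement expansion can then be applied to each of the $l$ positions separately.

Two $k$-faces that share a set $c$ of $k$ vertices have an easy way to align their lists: each of them \emph{sorts} its list by the restrictions to $c$.
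The assumption that the functions differ on two vertices says exactly that there are no ties.
The difficulty is that a $k$-face has $k+1$ choices of $c$, and these may give different orders.

View the sorting permutation as a function of an ordered face $(v_0,\dots,v_k)$, with $c=\{v_0,\dots,v_{k-1}\}$.
It is unchanged by every swap of two adjacent vertices, except for the last swap.
Coboundary expansion in the link of $\{v_0,\dots,v_{k-2}\}$ provides a correcting factor that repairs the last swap on most faces, and spoils only the swap before it.
The next link repairs that swap and spoils the previous one.
After $k$ corrections there is no swap left to spoil.
No correcting factor depends on $v_k$, so lists that were aligned by sorting stay aligned.
Finally, one random order of all the vertices of $X$ tells each face which of its orderings to use.

\subsection{Related Work}
The closest work is~\cite{GK23}, which contains the only earlier proof of the theorem that we know of.
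Two of its ideas are kept here.
The first is to reorder the lists and then apply agreement expansion $l$ times.
The second is to descend one dimension at a time by comparing the solutions found in neighbouring links: our cochains $\pi_c$ correspond to their \emph{attachment maps}, and the factor $3$ lost in each dimension appears there as well.
Dikstein and Dinur~\cite{DD23b} abstracted this step into a general theorem, the GK-decomposition.

The simplification comes from two changes.
Sorting starts the descent with no use of expansion, which removes the need for the representation complex, its cocycles and its covers.
An explicit product, evaluated along a random order, replaces the induction that lifts a coboundary back through the representation complexes by choosing canonical cores.
Bounding the effect of a permutation by a sequence of adjacent swaps is, of course, a standard device.

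Coboundary expansion is due to Linial and Meshulam~\cite{LM06} and to Gromov~\cite{Gro10}, and its non-abelian form was related to covers by Dinur and Meshulam~\cite{DM19}.
Bafna and Minzer~\cite{BM23} and Dikstein and Dinur~\cite{DD23a} solve other list agreement problems on the way to agreement tests with low soundness.
They assume expansion of a complex of \emph{disjoint} faces, together with spectral expansion, and their results do not contain the theorem proved here.
Our requirement that three lists come from one list on their union resembles the strong triangle consistency of~\cite{BM23}.
For recent work on when complexes have coboundary or agreement expansion see~\cite{HR26,KP26}.

\subsection{Paper Organisation}
Section~\ref{sec:prelim} contains the definitions.
Section~\ref{sec:squares} constructs the correcting factors, and Section~\ref{sec:order} uses them to reorder the lists.
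Section~\ref{sec:test} presents the tests and proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial Complexes}
Throughout, $X$ is a finite pure $d$-dimensional simplicial complex, $X(i)$ is its set of faces with $i+1$ vertices, and $1\le k\le d-1$.\footnote{The $1$-up test needs $k<d$. For $k=0$, Definition~\ref{def:differing} forces $l=1$ and there is nothing to test.}
The \emph{link} of a face $c$ is $X_c=\{\tau\setminus c : c\subseteq\tau\in X\}$, so that $X_\emptyset=X$.
We write $cx$ for $c\cup\{x\}$, $cxy$ for $c\cup\{x,y\}$, and so on.

\begin{definition}[Random faces]
Choose a $d$-face uniformly and list its vertices in a uniformly random order $(v_0,\dots,v_d)$.
A \emph{random $i$-face} is $\{v_0,\dots,v_i\}$.
A \emph{random $(c;x,y,z)$ with $|c|=j$} is given by $c=\{v_0,\dots,v_{j-1}\}$ and $(x,y,z)=(v_j,v_{j+1},v_{j+2})$.
Random $(c;x)$ and $(c;x,y)$ are defined in the same way.
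\end{definition}

These distributions are the face weights of~\cite{GK23}.
We use two immediate properties.
A fixed permutation of the positions does not change the distribution of $(v_0,\dots,v_d)$.
Also, conditioned on $c$, the tuples $(x,y)$ and $(x,y,z)$ are a random ordered edge and a random ordered triangle of $X_c$.

\subsection{On Lists and $l$-Assignments}
A \emph{list} on a set $A$ of vertices is a map $M\colon[l]\to\{0,1\}^A$, and the functions $M(i)$ are its \emph{entries}.
For $B\subseteq A$, the list $M|_B$ is obtained by restricting each entry to $B$.
For $p\in S_l$, the composition $Mp$ is a \emph{reordering} of $M$.
Restricting and reordering commute.

\begin{definition}[$l$-assignments]
An \emph{$l$-assignment} $L$ gives a list $L^\sigma$ on every $\sigma\in X(k)$, and a \emph{query} reads one entry of one list.
We call $L$ \emph{agreeing} if there is a list $F$ on $X(0)$ such that every $L^\sigma$ is a reordering of $F|_\sigma$.
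The set of agreeing $l$-assignments is denoted $\agreeing$.
The distance between $l$-assignments is
\[
\dist(L,K)=\Pr_{\sigma,i}\bigl[L^\sigma(i)\ne K^\sigma(i)\bigr],
\]
where $\sigma$ is a random $k$-face and $i\in[l]$ is uniform.
\end{definition}

\begin{definition}[Locally differing]\label{def:differing}
An $l$-assignment is \emph{$2$-locally-differing} if any two entries of the same list differ on at least two vertices.
Equivalently, $L^\sigma|_c$ has $l$ distinct entries whenever $c\subset\sigma$ and $|c|=k$.
\end{definition}

\subsection{Coboundary Expansion}
A \emph{cochain} on a complex $Y$ assigns to each ordered edge a permutation $\pi(x,y)\in S_l$, with $\pi(y,x)=\pi(x,y)^{-1}$.

\begin{definition}[Coboundary expansion]\label{def:coboundary}
We write $h_1(Y;S_l)\ge\gamma$ if for every cochain $\pi$ on $Y$ there is a map $\rho\colon Y(0)\to S_l$ such that, for a random ordered edge and a random ordered triangle of $Y$,
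\[
\gamma\cdot\Pr_{x,y}\bigl[\pi(x,y)\ne\rho(x)\rho(y)^{-1}\bigr]\le\Pr_{x,y,z}\bigl[\pi(x,y)\pi(y,z)\pi(z,x)\ne1\bigr].
\]
\end{definition}

\subsection{Agreement Expansion}
We use the normalization of~\cite{GK23}.

\begin{definition}[$1$-up agreement expansion]\label{def:agreement}
The complex $X$ is a \emph{$1$-up $\alpha$-agreement expander} in dimension $k$ if for all functions $\{f^\sigma\colon\sigma\to\{0,1\}\}_{\sigma\in X(k)}$ there is $f\colon X(0)\to\{0,1\}$ such that
\[
\Pr_\sigma\bigl[f^\sigma\ne f|_\sigma\bigr]\le\frac{k}{\alpha}\cdot\Pr_{(c;x,y),\ |c|=k}\bigl[f^{cx}|_c\ne f^{cy}|_c\bigr].
\]
\end{definition}

\section{Sorted Lists Imply Commuting Squares}\label{sec:squares}

In this section and the next, $L$ is a $2$-locally-differing $l$-assignment, and $h_1(X_c;S_l)\ge\gamma>0$ for every face $c$ with $|c|\le k-1$.
We measure the local consistency of $L$ as follows.

\begin{definition}[Gluing and matching]
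For $|c|=k-1$, the tuple $(c;x,y,z)$ \emph{glues} if there is a list $M$ on $cxyz$ whose restrictions to $cxy$, $cyz$ and $czx$ are reorderings of $L^{cxy}$, $L^{cyz}$ and $L^{czx}$.
Let $\eps$ be the probability that a random such tuple does not glue.

For $|c|=k$ and an edge $xy$ of $X_c$, the faces $cx$ and $cy$ \emph{match} if $L^{cy}|_c$ is a reordering of $L^{cx}|_c$.
\end{definition}

\begin{fact}\label{fact:match}
For a random $(c;x,y)$ with $|c|=k$, the faces $cx$ and $cy$ fail to match with probability at most $\eps$.
\end{fact}
\begin{proof}
Write $c=bz$ for a uniform $z\in c$, so that $(b;x,y,z)$ is random with $|b|=k-1$.
If it glues to $M$, then both $L^{cx}|_c$ and $L^{cy}|_c$ are reorderings of $M|_c$.
\end{proof}

For every face $c$ with $|c|\le k$ we now define a map $\rho_c\colon X_c(0)\to S_l$, starting from the largest faces.
\begin{itemize}
\item If $|c|=k$, fix a linear order on $\{0,1\}^c$, say a lexicographic one.
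Let $\rho_c(x)$ be the permutation that \emph{sorts} $L^{cx}|_c$, meaning that the entries of $L^{cx}|_c\,\rho_c(x)$ increase.
It is unique by Definition~\ref{def:differing}.
\item If $|c|<k$, let $\rho_c$ be the map that Definition~\ref{def:coboundary} provides for the following cochain on $X_c$:
\[
\pi_c(x,y)=\rho_{cx}(y)^{-1}\rho_{cy}(x).
\]
\end{itemize}
For $|c|<k$, the equation $\pi_c(x,y)=\rho_c(x)\rho_c(y)^{-1}$ can be rewritten as
\begin{equation}\label{eq:square}
\rho_{cx}(y)\,\rho_c(x)=\rho_{cy}(x)\,\rho_c(y).
\end{equation}
It says that the two ways of going from $c$ to $cxy$ give the same product.
When it holds we say that the \emph{square} $(c;x,y)$ \emph{commutes}.
For $0\le j\le k-1$, let $\delta_j$ be the probability that a random square with $|c|=j$ does not commute.

\begin{lemma}[Most squares commute]\label{lem:squares}
We have $\delta_{k-1}\le\eps/\gamma$, and $\delta_j\le3\delta_{j+1}/\gamma$ for $0\le j<k-1$.
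Consequently
\[
\sum_{j=0}^{k-1}\delta_j\le s\eps,\qquad\text{where}\quad s=\frac1\gamma\sum_{i=0}^{k-1}\Bigl(\frac3\gamma\Bigr)^{i}.
\]
\end{lemma}
\begin{proof}
Take a random $(c;x,y,z)$ with $|c|=j$.
By the choice of $\rho_c$, averaged over $c$,
\[
\gamma\delta_j\le\Pr\bigl[\pi_c(x,y)\pi_c(y,z)\pi_c(z,x)\ne1\bigr].
\]
Suppose that there are permutations $r_x,r_y,r_z$, and for each pair $\{u,v\}\subset\{x,y,z\}$ a permutation $q$, such that
\begin{equation}\label{eq:witness}
q\,\rho_{cu}(v)=r_u\qquad\text{and}\qquad q\,\rho_{cv}(u)=r_v.
\end{equation}
Then $\pi_c(u,v)=r_u^{-1}r_v$, so the product around the triangle is $1$.
It remains to bound the probability that no such permutations exist.

Let $j=k-1$, and suppose that $(c;x,y,z)$ glues to $M$, which fails with probability $\eps$.
Each $M|_{cu}$ is a reordering of $L^{cuv}|_{cu}$, so it has distinct entries and is sorted by a unique permutation $r_u$.
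Given $\{u,v\}$, choose $q$ with $L^{cuv}=M|_{cuv}\,q$.
Then $q\,\rho_{cu}(v)$ sorts $M|_{cu}$ and $q\,\rho_{cv}(u)$ sorts $M|_{cv}$, which is~\eqref{eq:witness}.

Let $j<k-1$, and suppose that the squares $(cx;y,z)$, $(cy;z,x)$ and $(cz;x,y)$ commute, which fails with probability at most $3\delta_{j+1}$.
For $\{u,v,w\}=\{x,y,z\}$ put $r_u=\rho_{cuv}(w)\,\rho_{cu}(v)$.
Since $(cu;v,w)$ commutes, $r_u$ does not change when $v$ and $w$ are exchanged.
Hence~\eqref{eq:witness} holds with $q=\rho_{cuv}(w)$.
\end{proof}

\section{On Ordering the Lists Consistently}\label{sec:order}

For an ordered face with at most $k+1$ vertices, define
\[
g(t_0,\dots,t_n)=\rho_{\{t_0,\dots,t_{n-1}\}}(t_n)\cdots\rho_{\{t_0\}}(t_1)\,\rho_\emptyset(t_0).
\]
Swapping $t_j$ and $t_{j+1}$ affects only two adjacent factors, and it replaces one side of~\eqref{eq:square} by the other.
So the swap preserves $g$ whenever the square $(\{t_0,\dots,t_{j-1}\};t_j,t_{j+1})$ commutes.

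Choose a uniformly random linear order $\prec$ on $X(0)$.
For a face $\sigma$ with at most $k+1$ vertices, let $g_\sigma$ be the value of $g$ on the vertices of $\sigma$ listed in increasing order.

\begin{lemma}[Any vertex can be moved to the end]\label{lem:order}
For a random $(c;x)$ with $|c|=k$, chosen independently of $\prec$,
\[
\Pr\bigl[g_{cx}\ne\rho_c(x)\,g_c\bigr]\le s\eps.
\]
\end{lemma}
\begin{proof}
List the vertices of $cx$ as $t_0\prec\dots\prec t_k$, and let $p$ be the position of $x$.
The tuple $t$ is distributed as $(v_0,\dots,v_k)$, and $p$ is independent of $t$, because $x$ is a uniform vertex of $cx$.
Condition on $p$, and move $x$ to the end by swapping positions $j$ and $j+1$ for $j=p,\dots,k-1$.
The value of $g$ is $g_{cx}$ at the start and $\rho_c(x)\,g_c$ at the end.
Each intermediate tuple is obtained from $t$ by a fixed permutation of the positions, so it too is distributed as $(v_0,\dots,v_k)$.
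Hence the swap at position $j$ changes $g$ with probability at most $\delta_j$.
A union bound and Lemma~\ref{lem:squares} finish the proof.
\end{proof}

\begin{corollary}\label{cor:aligned}
There are permutations $\{g_\sigma\}_{\sigma\in X(k)}$ such that, for a random $(c;x,y)$ with $|c|=k$,
\[
\Pr\bigl[L^{cx}|_c\,g_{cx}\ne L^{cy}|_c\,g_{cy}\bigr]\le(1+2s)\eps.
\]
\end{corollary}
\begin{proof}
By Fact~\ref{fact:match} and Lemma~\ref{lem:order}, except with probability $(1+2s)\eps$ over $\prec$ and $(c;x,y)$, the faces $cx$ and $cy$ match, $g_{cx}=\rho_c(x)g_c$ and $g_{cy}=\rho_c(y)g_c$.
Two lists that are reorderings of each other become equal when sorted, so in this case
\[
L^{cx}|_c\,g_{cx}=L^{cx}|_c\,\rho_c(x)\,g_c=L^{cy}|_c\,\rho_c(y)\,g_c=L^{cy}|_c\,g_{cy}.
\]
Fix an order $\prec$ for which the failure probability is at most its average.
\end{proof}

\section{Presenting Two Tests for List Agreement}\label{sec:test}

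The analysis above suggests the following test.

\begin{algorithm}[H]
\caption{gluing test}\label{alg:glue}
\DontPrintSemicolon
Sample $(c;x,y,z)$ with $|c|=k-1$, and query $L^{cxy}$, $L^{cyz}$ and $L^{czx}$.\;
Accept iff $(c;x,y,z)$ glues.\;
\end{algorithm}

\medskip
We also treat the test of Gotlib and Kaufman~\cite[Algorithm~4]{GK23}.
If $\sigma$ and $\sigma'$ match, let $m(\sigma,\sigma')$ be the permutation with
\[
L^\sigma|_{\sigma\cap\sigma'}\;m(\sigma,\sigma')=L^{\sigma'}|_{\sigma\cap\sigma'}.
\]
It is unique by Definition~\ref{def:differing}.
If they do not match, let $m(\sigma,\sigma')=1$.
In both cases $m(\sigma',\sigma)=m(\sigma,\sigma')^{-1}$.
Call $\sigma_1,\sigma_2,\sigma_3$ \emph{balanced} if $m(\sigma_1,\sigma_2)\,m(\sigma_2,\sigma_3)\,m(\sigma_3,\sigma_1)=1$.
In this notation their test performs exactly one of three checks.

\medskip
\begin{algorithm}[H]
\caption{the test of Gotlib and Kaufman}\label{alg:gk}
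\DontPrintSemicolon
With probability $1/2$: sample $(c;x,y)$ with $|c|=k$, and accept iff $cx,cy$ match.\;
With probability $1/4$: sample $(c;x,y,z)$ with $|c|=k$, and accept iff $cx,cy,cz$ are balanced.\;
With probability $1/4$: sample $(c;x,y,z)$ with $|c|=k-1$, and accept iff $cxy,cyz,czx$ are balanced.\;
\end{algorithm}

\begin{note*}
The three lines sample what~\cite{GK23} call an edge, a triangle and an empty triangle of the representation complex.
The second line plays no part in our soundness proof.
When $k=d-1$ it has nothing to sample, and we let it accept.
\end{note*}

\begin{theorem}[Main Theorem; {\cite[Theorem~6.1]{GK23}}]\label{thm:main}
Let $X$ be a pure $d$-dimensional complex, let $1\le k\le d-1$, and let $\alpha,\gamma>0$.
Suppose that $X$ is a $1$-up $\alpha$-agreement expander in dimension $k$, and that $h_1(X_c;S_l)\ge\gamma$ for every face $c$ with $|c|\le k-1$.
Put $s=\frac1\gamma\sum_{i=0}^{k-1}(3/\gamma)^i$.
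Then for every $2$-locally-differing $l$-assignment $L$, both algorithms make at most $3l$ queries, both accept with probability $1$ if $L$ is agreeing, and
\[
\dist(L,\agreeing)\le\frac{k(1+2s)}{\alpha}\Pr[\text{Algorithm~\ref{alg:glue} rejects}]
\le\frac{6k(1+2s)}{\alpha}\Pr[\text{Algorithm~\ref{alg:gk} rejects}].
\]
\end{theorem}

We first compare the two tests.
Recall that Algorithm~\ref{alg:glue} rejects with probability $\eps$.

\begin{lemma}\label{lem:compare}
We have $\eps\le6\Pr[\text{Algorithm~\ref{alg:gk} rejects}]$.
\end{lemma}
\begin{proof}
Let $\eps_1$ and $\eps_3$ be the rejection probabilities of the checks in lines 1 and 3.
For a random $(c;x,y,z)$ with $|c|=k-1$, put $(\sigma_1,\sigma_2,\sigma_3)=(cxy,cyz,czx)$.
Each pair of these faces is distributed as in line 1.
So, except with probability $3\eps_1+\eps_3$, the three faces match in pairs and are balanced.
In that case $m(\sigma_2,\sigma_1)=m(\sigma_2,\sigma_3)\,m(\sigma_3,\sigma_1)$, and therefore any two of the lists
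\[
L^{\sigma_1},\qquad L^{\sigma_2}\,m(\sigma_2,\sigma_1),\qquad L^{\sigma_3}\,m(\sigma_3,\sigma_1)
\]
agree entry by entry on their common vertices.
Together they define a list on $cxyz$, so the tuple glues.
Thus $\eps\le3\eps_1+\eps_3\le6(\eps_1/2+\eps_3/4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each algorithm reads at most three lists, which takes $3l$ queries.

Suppose that $L$ is agreeing, say $L^\sigma p_\sigma=F|_\sigma$ for all $\sigma$.
Every tuple glues, with $M=F|_{cxyz}$.
Every sampled pair matches, and $m(\sigma,\sigma')=p_\sigma p_{\sigma'}^{-1}$ by uniqueness, so every sampled triple is balanced.
Hence both algorithms accept.

For a general $L$, take the permutations $g_\sigma$ of Corollary~\ref{cor:aligned}.
For each $i\in[l]$, apply Definition~\ref{def:agreement} to the functions $f^\sigma=L^\sigma(g_\sigma(i))$.
This gives a global function $F(i)$ with
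\[
\Pr_\sigma\bigl[L^\sigma(g_\sigma(i))\ne F(i)|_\sigma\bigr]\le\frac k\alpha(1+2s)\eps.
\]
The $l$-assignment $K^\sigma=F|_\sigma\,g_\sigma^{-1}$ is agreeing, and $\dist(L,K)$ is the average of the left-hand side over $i$.
This proves the first inequality, and Lemma~\ref{lem:compare} gives the second.
\end{proof}

\begin{remark}[Comparison with the original statement]
Gotlib and Kaufman assume that both $h_0$ and $h_1$ are at least $\gamma$ in all links with $|c|\le d-2$.
We use only $h_1$, and only for $|c|\le k-1$.
Their analysis of Algorithm~\ref{alg:gk} gives the constant $2k(1+\eta)/\alpha$, where $\eta$ is the factor obtained at the end of their Appendix~A.\footnote{In Section~6 of~\cite{GK23} the same letter is used for the reciprocal of this factor.}
It satisfies
\[
\eta\ge\frac2\gamma\sum_{i=0}^{k-1}\frac{k+1-i}{k+1}\Bigl(\frac6\gamma\Bigr)^i\ge2s,
\]
because $\frac{k+1-i}{k+1}\ge\frac1{i+1}\ge2^{-i}$.
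So our constant for their test is never more than three times theirs, and its exponential term has base $3/\gamma$ in place of $6/\gamma$.
\end{remark}

\begin{remark}[Other test graphs]
Section~6 of~\cite{GK23} ends with a variant for an agreement test whose weighted graph of tested pairs is itself the $1$-skeleton of a complex $Y$ with $h_1(Y;S_l)\ge\gamma$.
That case needs no descent.
Assume that the lists have distinct entries on every tested intersection, and define matching and $m$ as above.
Check that a random edge of $Y$ matches, or that a random triangle of $Y$ is balanced.
Completeness is proved as before.
If the two checks fail with probabilities $\eps_1$ and $\eps_3$, then Definition~\ref{def:coboundary} gives permutations $g_\sigma$ with $m(\sigma,\sigma')=g_\sigma g_{\sigma'}^{-1}$ outside a set of edges of weight $\eps_3/\gamma$.
The lists $L^\sigma g_\sigma$ then agree outside a set of edges of weight $\eps_1+\eps_3/\gamma$, and the soundness of the given agreement test applies to each position, as in the proof above.
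\end{remark}

\begin{thebibliography}{DD23b}

\bibitem[BM23]{BM23}
Mitali Bafna and Dor Minzer.
Characterizing direct product testing via coboundary expansion.
arXiv:2308.09668, 2023.

\bibitem[DD23a]{DD23a}
Yotam Dikstein and Irit Dinur.
Agreement theorems for high dimensional expanders in the low acceptance regime: the role of covers.
arXiv:2308.09582, 2023.

\bibitem[DD23b]{DD23b}
Yotam Dikstein and Irit Dinur.
Swap cosystolic expansion.
arXiv:2312.15325, 2023.

\bibitem[DK17]{DK17}
Irit Dinur and Tali Kaufman.
High dimensional expanders imply agreement expanders.
In \emph{FOCS 2017}, pages 974--985.

\bibitem[DM19]{DM19}
Irit Dinur and Roy Meshulam.
Near coverings and cosystolic expansion -- an example of topological property testing.
arXiv:1909.08507, 2019.

\bibitem[GK23]{GK23}
Roy Gotlib and Tali Kaufman.
List agreement expansion from coboundary expansion.
In \emph{ITCS 2023}, LIPIcs 251, pages 61:1--61:23.
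Numbering refers to the full version, arXiv:2210.15714.

\bibitem[Gro10]{Gro10}
Mikhail Gromov.
Singularities, expanders and topology of maps. Part 2: from combinatorics to topology via algebraic isoperimetry.
\emph{Geometric and Functional Analysis}, 20(2):416--526, 2010.

\bibitem[HR26]{HR26}
Max Hopkins and Arka Ray.
A simple sub-polynomial degree coboundary expander.
arXiv:2605.22173, 2026.

\bibitem[KP26]{KP26}
Tali Kaufman and Huy Tuan Pham.
Exact agreement expansion up to the top via non-polarity.
arXiv:2611.03261, 2026.

\bibitem[LM06]{LM06}
Nathan Linial and Roy Meshulam.
Homological connectivity of random 2-complexes.
\emph{Combinatorica}, 26(4):475--487, 2006.

\end{thebibliography}
\end{document}
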